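\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Vd}{\mathcal{V}^h_{1,\diamond}}
\newcommand{\Vz}{\mathcal{V}^h_{1,0}}

\begin{document}

\begin{center}
\large\bf A short proof of convergence rates for an elliptic inverse source problem with single Cauchy data
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\rule{8cm}{.1pt}}

\vspace{0.3cm}

{\small {\bf Abstract:} This paper is concerned with the recovery of the source $f$ in $-\nabla\cdot(Q\nabla\Phi)=f$ from one noisy pair of Neumann and Dirichlet data. Hinze, Hofmann and Quyen established an error bound, under a range-type source condition, for the finite element discretization of a Tikhonov functional with Kohn--Vogelius misfit. We give a short proof of this bound. Shifting both terms of the discrete functional by a discrete harmonic function changes it only by a constant, and the bound then follows from the triangle inequality. The argument needs a weaker hypothesis and yields an estimate with fewer terms. It also gives convergence in the absence of a source condition, without any compactness argument.}

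\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with outer unit normal $\vec n$, and let $Q\in L^\infty(\Omega)^{d\times d}$ be symmetric and uniformly positive definite. The unknown is the source $f\in L^2(\Omega)$ in
\begin{equation}\label{system}
-\nabla\cdot(Q\nabla\Phi)=f \mbox{ in }\Omega,\qquad
Q\nabla\Phi\cdot\vec n=j^\dag \mbox{ and } \Phi=g^\dag \mbox{ on }\partial\Omega .
\end{equation}
The Cauchy data are known only through a measurement $(j_\delta,g_\delta)$ with
\begin{equation}\label{noise}
\|j_\delta-j^\dag\|_{H^{-1/2}(\partial\Omega)}+\|g_\delta-g^\dag\|_{H^{1/2}(\partial\Omega)}\le\delta .
\end{equation}

Such data determine only the harmonic component of the source, see \cite{EBHD}. Hinze, Hofmann and Quyen \cite{HHQ} approximated the minimum-norm solution by Tikhonov regularization with a misfit of Kohn--Vogelius type \cite{KV}, discretized variationally in the sense of \cite{Hinze}. Their main theorem \cite[Theorem 5.1]{HHQ} is an error bound for this scheme, and we know of no other proof of it. Later work treats a total variation penalty \cite{HQ} and a parabolic problem with a least squares misfit \cite{HQS}. For discretized regularization in an abstract setting we refer to \cite{Hein,NS}. The purpose of the present paper is to give a simpler proof of the theorem in \cite{HHQ}.

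We begin with the notation, which follows \cite{HHQ}. Let $\gamma:H^1(\Omega)\to H^{1/2}(\partial\Omega)$ be the trace operator and $\gamma^{-1}$ a bounded linear right inverse. The spaces $H^1_\diamond(\Omega)$ and $H^{1/2}_\diamond(\partial\Omega)$ consist of the functions with zero mean over $\partial\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and put
$$[u,v]:=\int_\Omega Q\nabla u\cdot\nabla v,\qquad \|u\|_Q:=[u,u]^{1/2}.$$
By the Poincar\'e--Friedrichs inequality, $\|\cdot\|_Q$ is equivalent to the $H^1(\Omega)$-norm on $H^1_\diamond(\Omega)$. For $f\in L^2(\Omega)$, $j\in H^{-1/2}(\partial\Omega)$ and $g\in H^{1/2}_\diamond(\partial\Omega)$, the Neumann and Dirichlet solutions $\cN_fj,\cD_fg\in H^1_\diamond(\Omega)$ are defined by
\begin{align}
[\cN_fj,\varphi]&=(f,\varphi)+\langle j,\gamma\varphi\rangle &&\mbox{for all }\varphi\in H^1_\diamond(\Omega),\label{N}\\
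\gamma\cD_fg=g,\qquad[\cD_fg,\psi]&=(f,\psi) &&\mbox{for all }\psi\in H^1_0(\Omega).\label{D}
\end{align}
The elements of the space
$$\cH:=\big\{v\in H^1_\diamond(\Omega)~\big|~[v,\psi]=0\mbox{ for all }\psi\in H^1_0(\Omega)\big\}$$
will be called {\it harmonic}.

As in \cite{HHQ}, the exact and the noisy data lie in $H^{-1/2}(\partial\Omega)\times H^{1/2}_\diamond(\partial\Omega)$, and \eqref{system} is assumed to be consistent. This means that the closed affine set
$$\cI:=\big\{f\in L^2(\Omega)~\big|~\cN_fj^\dag=\cD_fg^\dag\big\}$$
is non-empty. Given an a-priori guess $f^*\in L^2(\Omega)$, we seek the point $f^\dag$ of $\cI$ nearest to $f^*$. Its state is $\Phi^\dag:=\cN_{f^\dag}j^\dag=\cD_{f^\dag}g^\dag$. With the finite element solutions $\cN^h_fj$ and $\cD^h_fg$ of Section \ref{prelim} and a parameter $\rho>0$, the reconstruction $f^h$ is the solution of
$$\min_{f\in L^2(\Omega)}\Upsilon(f),\qquad \Upsilon(f):=\|r(f)\|_Q^2+\rho\|f-f^*\|^2,\qquad r(f):=\cN^h_fj_\delta-\cD^h_fg_\delta.\eqno(\mathcal{P}^h_{\rho,\delta})$$
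The source condition of \cite{HHQ} reads
\begin{equation}\label{source}
f^\dag-f^*=\cN_wj^\dag-\cD_wg^\dag\quad\mbox{for some }w\in L^2(\Omega).
\end{equation}

The proof in \cite{HHQ} estimates the cross term $(f^\dag-f^*,f^\dag-f^h)$. It passes through the continuous states belonging to $f^h$, introduces an auxiliary Dirichlet problem, and controls the resulting terms by interpolation errors and a bound on $\|f^h\|$. We avoid the cross term altogether. Under \eqref{source} the function $f^\dag-f^*$ is harmonic, so its Ritz projection $z$ is discrete harmonic. For such $z$ the functional
$$\|r(f)+\rho z\|_Q^2+\rho\|f-f^*-z\|^2$$
differs from $\Upsilon(f)$ by a constant. Comparing its values at $f^h$ and $f^\dag$ gives the theorem.

The ingredients have a history. Completing the square with a source element is a classical device in the theory of Tikhonov regularization, see \cite{EKN,BO}, and \cite{Grasmair} for its dual viewpoint. Allowing a defect in the source representation is the idea of approximate source conditions \cite{Hofmann,Hein}. Testing with harmonic functions is the reciprocity gap principle \cite{ABA,EBHD}, and the role of $\cH$ for the continuous problem is already identified in \cite[Section 2]{HHQ}. What we add is the use of the Ritz projection of $f^\dag-f^*$ as an exact source element of the {\it discrete} problem, which makes any comparison of continuous and discrete states at $f^h$ unnecessary.

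Section \ref{prelim} contains the finite element setting and a routine stability estimate. In Section \ref{basic} we carry out the shift argument and deduce the convergence result \cite[Theorem 4.7]{HHQ}. The main theorem is stated and proved in Section \ref{rates}; its proof uses only Lemmas \ref{stab} and \ref{key}. No result of \cite{HHQ} is assumed. Throughout, $C$ denotes constants depending only on $\Omega$, $Q$, $\gamma^{-1}$ and the shape regularity of the meshes.

\section{Preliminaries and finite element setting}\label{prelim}

Let $(\mathcal{T}^h)_{0<h<1}$ be a shape-regular family of triangulations of $\overline\Omega$ with mesh size $h$; in particular, $\Omega$ is polyhedral. Let $\mathcal{V}^h_1$ be the space of continuous piecewise linear functions, and set $\Vd:=\mathcal{V}^h_1\cap H^1_\diamond(\Omega)$ and $\Vz:=\mathcal{V}^h_1\cap H^1_0(\Omega)$.

We use one result from the finite element literature. By Scott and Zhang \cite{SZ}, there are linear projections $S^h$ of $H^1(\Omega)$ onto $\mathcal{V}^h_1$ which map $H^1_0(\Omega)$ into $\Vz$ and satisfy
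$$\|S^hu\|_{H^1(\Omega)}\le C\|u\|_{H^1(\Omega)},\qquad \|u-S^hu\|_{H^1(\Omega)}\le Ch\|u\|_{H^2(\Omega)},$$
the latter for $u\in H^2(\Omega)$. Let $\Pi^hu\in\Vd$ be $S^hu$ minus its mean over $\partial\Omega$. Then $E^h:=\Pi^h\gamma^{-1}$ is linear and $\|E^hg\|_Q\le C\|g\|_{H^{1/2}(\partial\Omega)}$. The discrete solutions are defined by
\begin{align}
\cN^h_fj&\in\Vd, &[\cN^h_fj,\varphi]&=(f,\varphi)+\langle j,\gamma\varphi\rangle &&\mbox{for all }\varphi\in\Vd,\label{Nh}\\
\cD^h_fg&\in E^hg+\Vz, &[\cD^h_fg,\psi]&=(f,\psi) &&\mbox{for all }\psi\in\Vz.\label{Dh}
\end{align}
They exist and are unique by coercivity, and they depend linearly on $(f,j)$ and $(f,g)$, respectively.

\begin{remark}
In \cite{HHQ} the boundary condition is written as $\gamma\cD^h_fg=g$. This presupposes $g=\gamma v^h$ for some $v^h\in\Vd$. In that case $\gamma^{-1}g-v^h\in H^1_0(\Omega)$, hence $E^hg-v^h\in\Vz$, and \eqref{Dh} agrees with the definition in \cite{HHQ}. For other $g$, \eqref{Dh} imposes the interpolated boundary values.
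\end{remark}

The discretization errors at the exact solution are denoted by
$$\alpha^h:=\|\cN^h_{f^\dag}j^\dag-\Phi^\dag\|_{H^1(\Omega)},\qquad \beta^h:=\|\cD^h_{f^\dag}g^\dag-\Phi^\dag\|_{H^1(\Omega)}.$$

\begin{lemma}\label{stab}
For every $f\in L^2(\Omega)$,
\begin{equation}\label{states}
\|\cN^h_fj_\delta-\Phi^\dag\|_Q+\|\cD^h_fg_\delta-\Phi^\dag\|_Q\le C\big(\|f-f^\dag\|+\delta+\alpha^h+\beta^h\big).
\end{equation}
In particular, $\|r(f^\dag)\|_Q\le C(\delta+\alpha^h+\beta^h)$.
\end{lemma}

\begin{proof}
Testing \eqref{Nh} with $\cN^h_fj$ and \eqref{Dh} with $\cD^h_fg-E^hg$ gives
$$\|\cN^h_fj\|_Q\le C\big(\|f\|+\|j\|_{H^{-1/2}(\partial\Omega)}\big),\qquad \|\cD^h_fg\|_Q\le C\big(\|f\|+\|g\|_{H^{1/2}(\partial\Omega)}\big).$$
Apply these bounds to the data $(f-f^\dag,\,j_\delta-j^\dag,\,g_\delta-g^\dag)$, and use linearity, \eqref{noise} and the triangle inequality.
\end{proof}

The map $r:L^2(\Omega)\to\Vd$ is thus affine and continuous. Hence $\Upsilon$ is continuous, strictly convex and coercive, and $f^h$ exists and is unique.

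\section{A basic estimate and convergence for the discretized problem}\label{basic}

Let $R^h:H^1_\diamond(\Omega)\to\Vd$ be the Ritz projection, that is, the orthogonal projection with respect to $[\cdot,\cdot]$. The next lemma is the core of the paper.

\begin{lemma}\label{key}
For every $v\in\cH$,
\begin{equation}\label{keyest}
\Big(\|r(f^h)\|_Q^2+\rho\|f^h-f^\dag\|^2\Big)^{1/2}\le\|r(f^\dag)\|_Q+2\rho\|v\|_Q+2\sqrt\rho\,\|f^\dag-f^*-R^hv\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $z:=R^hv$. Then $[z,\psi]=[v,\psi]=0$ for all $\psi\in\Vz$, and therefore $[\cD^h_fg_\delta,z]=[E^hg_\delta,z]$. Testing \eqref{Nh} with $z$, we see that
$$[r(f),z]-(f,z)=\langle j_\delta,\gamma z\rangle-[E^hg_\delta,z]$$
does not depend on $f$. Expanding the squares, we conclude that
\begin{equation}\label{shift}
\|r(f)+\rho z\|_Q^2+\rho\|f-f^*-z\|^2=\Upsilon(f)+\mbox{const}.
\end{equation}
Equip $\Vd\times L^2(\Omega)$ with the norm $\|(u,\xi)\|_\rho:=(\|u\|_Q^2+\rho\|\xi\|^2)^{1/2}$, and let $p:=(\rho z,\,f^\dag-f^*-z)$. The left-hand side of \eqref{shift} equals $\|(r(f),f-f^\dag)+p\|_\rho^2$. Since $\Upsilon(f^h)\le\Upsilon(f^\dag)$, it follows that
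$$\|(r(f^h),f^h-f^\dag)+p\|_\rho\le\|(r(f^\dag),0)+p\|_\rho .$$
By the triangle inequality, $\|(r(f^h),f^h-f^\dag)\|_\rho\le\|r(f^\dag)\|_Q+2\|p\|_\rho$. This gives \eqref{keyest}, because $\|z\|_Q\le\|v\|_Q$.
\end{proof}

As a first application we recover \cite[Theorem 4.7]{HHQ}. It is not needed for Section \ref{rates}.

\begin{theorem}\label{conv}
Suppose that $h_n\to0$, $\rho_n\to0$ and $(\delta_n+\alpha^{h_n}+\beta^{h_n})/\sqrt{\rho_n}\to0$. Let $f_n$ solve $(\mathcal{P}^{h_n}_{\rho_n,\delta_n})$ for data satisfying \eqref{noise} with $\delta=\delta_n$. Then $f_n\to f^\dag$ in $L^2(\Omega)$, and both $\cN^{h_n}_{f_n}j_{\delta_n}$ and $\cD^{h_n}_{f_n}g_{\delta_n}$ tend to $\Phi^\dag$ in $H^1(\Omega)$.
\end{theorem}

\begin{proof}
For $v\in\cH$ we have $\|v-R^hv\|_Q\le\|v-\Pi^hv\|_Q=\|v-S^hv\|_Q\to0$ as $h\to0$, by the bounds for $S^h$ and the density of $H^2(\Omega)$ in $H^1(\Omega)$. Dividing \eqref{keyest} by $\sqrt{\rho_n}$ and using Lemma \ref{stab}, we obtain
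$$\limsup_{n\to\infty}\|f_n-f^\dag\|\le2\inf_{v\in\cH}\|f^\dag-f^*-v\|.$$
To see that the infimum is zero, let $\xi\in L^2(\Omega)$ satisfy $(\xi,v)=0$ for all $v\in\cH$. By \eqref{N}, $\cN_\xi0$ is $[\cdot,\cdot]$-orthogonal to $\cH$. Hence it lies in $H^1_0(\Omega)$ and equals $\cD_\xi0$. Thus $f^\dag+t\xi\in\cI$ for all $t\in\mathbb{R}$, and the minimality of $f^\dag$ gives $(f^\dag-f^*,\xi)=0$. So $f^\dag-f^*$ lies in the $L^2(\Omega)$-closure of $\cH$, and $f_n\to f^\dag$. The states converge by \eqref{states}.
\end{proof}

\section{Convergence rates for the discretized problem}\label{rates}

For $\Phi\in H^1_\diamond(\Omega)$ we put
$$\sigma^h_\Phi:=\min_{\varphi\in\Vd}\|\Phi-\varphi\|_{H^1(\Omega)},\qquad \varrho^h_\Phi:=\|\Phi-\Pi^h_\diamond\Phi\|_{H^1(\Omega)}.$$
Here $\Pi^h_\diamond$ may be any map from $H^1_\diamond(\Omega)$ into $\Vd$, for instance the interpolation operator used in \cite{HHQ}. Part (ii) of the following result is \cite[Theorem 5.1]{HHQ}.

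\begin{theorem}\label{main}
Let $W:=f^\dag-f^*$, and let $f^h$ be the solution of $(\mathcal{P}^h_{\rho,\delta})$.

(i) If $W\in\cH$, then for all $h$, $\delta$ and $\rho$,
\begin{multline}\label{new}
\big\|\cN^h_{f^h}j_\delta-\cD^h_{f^h}g_\delta\big\|^2_{H^1(\Omega)}+\rho\|f^h-f^\dag\|^2\\
\le C\Big(\delta^2+(\alpha^h)^2+(\beta^h)^2+\rho(\sigma^h_W)^2+\rho^2\|W\|^2_{H^1(\Omega)}\Big).
\end{multline}

(ii) If the source condition \eqref{source} holds, then $W\in\cH$, and the left-hand side of \eqref{new} is
\begin{equation}\label{old}
\mathcal{O}\Big(\delta^2+(\alpha^h)^2+(\beta^h)^2+\rho\varrho^h_{\cN_wj^\dag}+\rho\varrho^h_{\cN_{f^\dag}j^\dag}+\rho\varrho^h_{\cD_0(\gamma\cN_wj^\dag-g^\dag)}+\delta\rho+\rho^2\Big)
\end{equation}
with a constant independent of $h$, $\delta$ and $\rho$.
\end{theorem}

\begin{remark}
Suppose that $\Phi^\dag\in H^2(\Omega)$. We have $\cN^h_{f^\dag}j^\dag=R^h\Phi^\dag$. Moreover, $\cD^h_{f^\dag}g^\dag$ is the $\|\cdot\|_Q$-nearest point to $\Phi^\dag$ in the set $E^hg^\dag+\Vz$, which contains $\Pi^h\Phi^\dag$. Hence $\alpha^h+\beta^h\le C\|\Phi^\dag-\Pi^h\Phi^\dag\|_Q=\mathcal{O}(h)$. If also $W\in\cH\cap H^2(\Omega)$, then $\sigma^h_W=\mathcal{O}(h)$, and the right-hand side of \eqref{new} is $\mathcal{O}(\delta^2+h^2+\rho^2)$. The choice $\rho\sim\delta+h$ gives $\|f^h-f^\dag\|=\mathcal{O}(\sqrt{\delta+h})$, the same order as follows from \cite[Remark 5.2]{HHQ}.
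\end{remark}

\begin{remark}
For $W\in\cH$ and $\rho\le1$, inserting \eqref{new} into \eqref{states} yields
\begin{multline*}
\|\cN^h_{f^h}j_\delta-\Phi^\dag\|^2_{H^1(\Omega)}+\|\cD^h_{f^h}g_\delta-\Phi^\dag\|^2_{H^1(\Omega)}\\
=\mathcal{O}\Big(\rho^{-1}\big(\delta^2+(\alpha^h)^2+(\beta^h)^2\big)+(\sigma^h_W)^2+\rho\Big).
\end{multline*}
This contains the rate for the states in \cite[Remark 5.3]{HHQ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $v=W$ in Lemma \ref{key}. We have $\|r(f^\dag)\|_Q\le C(\delta+\alpha^h+\beta^h)$ by Lemma \ref{stab}. Since $R^h$ is an orthogonal projection, $\|W-R^hW\|\le C\|W-R^hW\|_Q\le C\sigma^h_W$. Squaring \eqref{keyest} gives \eqref{new}.

(ii) By \eqref{N} and \eqref{D}, $[W,\psi]=(w,\psi)-(w,\psi)=0$ for all $\psi\in H^1_0(\Omega)$. Thus $W$ is harmonic with trace $\gamma\cN_wj^\dag-g^\dag$, that is, $W=\cD_0(\gamma\cN_wj^\dag-g^\dag)$. The competitors $\varphi=0$ and $\varphi=\Pi^h_\diamond W$ show that $(\sigma^h_W)^2\le\|W\|_{H^1(\Omega)}\,\varrho^h_W$. So \eqref{new} implies \eqref{old}.
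\end{proof}

\end{document}
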